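\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A transport proof of the optimal homogenization rates for Monge--Amp\`ere equations with periodic measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jin, Li, Tran, and Tu. Let $\mu$ be any periodic measure of unit mass per cell, and let $u^\eps$ and $u$ be convex solutions of
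\[
\det D^2u^\eps=F(x,x/\eps)\,\mu_\eps,\qquad \det D^2u=\int_{\T^n}F(x,y)\,d\mu(y)
\]
that agree on the boundary of a bounded convex domain. If $F$ is uniformly positive and $C^{m,\alpha}$ in $x$, and $u$ is $C^{m+2,\alpha}$, where $m\in\{0,1\}$ and $0<\alpha\le1$, then $|u^\eps-u|\le C\eps^{m+\alpha}$ with $C$ independent of $\mu$.

One argument covers all the exponents, including the quadratic endpoint, and it uses no correctors. We linearize a transport map around the homogenized solution and control the quadratic error by comparing the map with its lattice translates. A blow-up argument completes the proof.

\medskip
\noindent{\it Keywords}: Monge--Amp\`ere equations, periodic homogenization, optimal transport

\medskip
\noindent{\it MSC (2020)}: Primary 35B27; Secondary 35J96, 49Q22.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper gives a new proof of the sharp error estimate for Monge--Amp\`ere equations whose right-hand side is a weighted periodic measure. Write $\T^n=\R^n/\Z^n$. Fix a nonnegative $\Z^n$-periodic Borel measure $\mu$ with $\mu(\T^n)=1$, and put $\mu_\eps(E)=\eps^n\mu(E/\eps)$. Given a bounded convex domain $\Omega\subset\R^n$ and a Borel function $F:\overline\Omega\times\T^n\to(0,\infty)$, we consider convex Alexandrov solutions $u^\eps,u\in C(\overline\Omega)$ of
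\begin{equation}\label{eq:problem}
\det D^2u^\eps=F(x,x/\eps)\,\mu_\eps,\quad \det D^2u=\overline F\quad\text{in }\Omega,\qquad u^\eps=u\quad\text{on }\partial\Omega,
\end{equation}
where $\overline F(x)=\int_{\T^n}F(x,y)\,d\mu(y)$.

\begin{Theorem}[Jin--Li--Tran--Tu \cite{JLTT}]\label{thm:main}
Let $m\in\{0,1\}$ and $\alpha\in(0,1]$. Suppose that, for $\mu$-almost every $y$,
\[
0<\lambda\le F(\cdot,y)\le\Lambda,\qquad \|F(\cdot,y)\|_{C^{m,\alpha}(\overline\Omega)}\le\Lambda_1,
\]
and that $\|u\|_{C^{m+2,\alpha}(\overline\Omega)}\le\Lambda_1$. Then the solutions of \eqref{eq:problem} satisfy
\[
\|u^\eps-u\|_{L^\infty(\Omega)}\le C\eps^{m+\alpha}\qquad\text{for all }0<\eps\le1,
\]
where $C$ depends only on $n,\alpha,\lambda,\Lambda,\Lambda_1$, and $\operatorname{diam}\Omega$. In particular, $C$ does not depend on $\mu$.
\end{Theorem}

This is \cite[Theorem~1.1]{JLTT}, together with the extension to Borel coefficients stated there. The exponents cannot be improved, by \cite[Example~3.5]{JLTT}. Our contribution is the proof.

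\begin{Remark}
The proof works directly with the measure $\mu$ and uses no result of \cite{JLTT}. The facts it quotes are classical and are listed in Section~\ref{sec:classical}. The only differential operator we invert is uniformly elliptic, with H\"older coefficients that do not oscillate. One step is by compactness, so the constant $C$ is not explicit.
\end{Remark}

\subsection{Related work}

For linear equations in nondivergence form, uniform estimates in periodic homogenization go back to the compactness method of Avellaneda and Lin \cite{AL}, and the rate $O(\eps)$ is in general the best possible \cite{GTY}. For the Monge--Amp\`ere equation, Caffarelli and Li \cite{CL04} obtained an algebraic rate for positive periodic densities, which was extended to periodic measures in \cite{JLTT25}. Cui, Gu, Le, Wang, and Zhou \cite{CGLWZ} proved the rate $O(\eps)$ for densities bounded above and below, as a consequence of a stability estimate in a negative norm. For $k$-Hessian equations with densities that are regular in the fast variable, the rates $O(\eps^{m+\alpha})$ are proved in \cite{JLTTk}. A quadratic rate is also known for the Oliker--Prussner scheme \cite{NZ}.

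To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of \cite{JLTT}, which has two separate parts. The case $m=0$ rests on Lipschitz dependence of the correctors on their parameters, which in turn rests on the Harnack theory of \cite{JLTT25} for the degenerate linearized equation. The case $m=1$ uses a Monge--Amp\`ere problem with prescribed cell averages, a third-order corrector, and uniform bounds for the first and second variations of the Lagrange multipliers. None of this is needed here. From \cite{JLTT} we keep two ideas: extending the normalized weight $F/\overline F$ by Whitney's theorem, and building the comparison function on a torus.

Other ingredients also have precedents. Linearizing the transport from a regular density to a rough measure is the basis of the work of Goldman, Huesmann, and Otto \cite{GHO}. Differences along the period lattice were used by Caffarelli and Li \cite{CL04}. That an integrated Fenchel--Young gap controls the $L^1$ distance to a Brenier map is shown by Cazelles, Pauwels, and Portales \cite[Theorem~4.4]{CPP}; see also \cite{Ford,WW}. We prove the local form that we need. The role of Dini mean oscillation for equations in double divergence form is known from Dong and Kim \cite{DK}.

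\subsection{Ideas of the proof}

Put $s=m+\alpha$. We extend $u$ and $F$ so that $u-\frac12|x|^2$ and $F$ become periodic in $x$, and we solve the oscillatory equation on the resulting torus. By the comparison principle, it is enough to show that this solution $v$ stays within $C\eps^s$ of $u$.

Let $f=\det D^2u$ and $\nu=\det D^2v$. The map $T=Dv^*\circ Du$ transports $f\,dx$ to $\nu$. Its displacement $\xi=T-x$ is bounded by a length $\ell$ comparable to $\Lip(v-u)+\eps^{s/2}$. The difference of Legendre transforms $V=(u^*-v^*)\circ Du$ equals $v-u$ up to $\ell^2$. Taylor expansion of the transport identity gives, up to a cubic error,
\[
\partial_{ij}\bigl(U^{ij}V+\tfrac12\sigma^{ij}\bigr)\approx\nu-f,\qquad U=\operatorname{cof}D^2u,\qquad\sigma=f\,\xi\otimes\xi .
\]
The coefficients $U$ are those of the homogenized solution, and the right-hand side becomes $O(\eps^s)$ after one local averaging.

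The bound $|\sigma|\le C\ell^2$ alone would give $|V|\le C\ell^2|\log\ell|$, since each dyadic scale contributes $\ell^2$. Periodicity removes the logarithm. A translate of $T$ by a vector of $\eps\Z^n$ solves almost the same transport problem as $T$, so the two maps are close in $L^1$ on balls much larger than $\ell$. Hence $\sigma$ is locally close to an $\eps$-periodic field, and such fields disappear under averaging. The contributions of the scales become summable, and we obtain
\[
\osc(v-u)\le C\bigl(\Lip(v-u)^2+\eps^s\bigr).
\]
If $\Lip(v-u)$ were much larger than $\eps^{s/2}$, a blow-up at the scale $\Lip(v-u)$ would now produce a bounded nonconstant perturbation of a quadratic polynomial with the same Monge--Amp\`ere measure. The J\"orgens--Calabi--Pogorelov theorem rules this out.

\section{Preliminaries}

We write $q(x)=\frac12|x|^2$, $A:B=\sum_{i,j}A^{ij}B_{ij}$, and $s=m+\alpha\in(0,2]$. For a convex function $v$, the symbol $\det D^2v$ denotes the measure $E\mapsto|\partial v(E)|$, and $v^*$ is the Legendre transform. A density $f$ also stands for the measure $f\,dx$. The letters $c,C$ stand for positive constants with the dependence allowed in the statement being proved. After redefining $F$ on a $\mu$-null set of values of $y$, we assume that the bounds in Theorem~\ref{thm:main} hold for every $y$.

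\subsection{Periodic solutions and classical estimates}\label{sec:classical}

If $v$ is convex and $v-q$ is $\Z^n$-periodic, then $\partial_iv$ is nondecreasing in $x_i$ and gains $1$ over a period, while $\partial_i(v-q)$ has mean zero over that period. Therefore
\begin{equation}\label{eq:trivial-lip}
|\partial_i(v-q)|\le1\quad\text{a.e.}
\end{equation}
We use the following standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:comparison} Monge--Amp\`ere measures converge weakly when convex functions converge locally uniformly. If two convex functions $v_1,v_2\in C(\overline\Omega)$ have the same Monge--Amp\`ere measure in $\Omega$, then $|v_1-v_2|$ attains its maximum on $\partial\Omega$. See \cite[Chapter~2]{Figalli}.

\item\label{F:existence} For every nonnegative $\Z^n$-periodic measure $\nu$ with $\nu(\T^n)=1$, there is a convex $v$ such that $v-q$ is $\Z^n$-periodic and $\det D^2v=\nu$. For smooth positive densities this is due to Li \cite{Li}. The general case follows by approximating $\nu$ and using \eqref{eq:trivial-lip} and \ref{F:comparison}; see also \cite{Cordero} and \cite[Theorem~1.2]{JLTT25}.

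\item\label{F:JCP} (J\"orgens--Calabi--Pogorelov.) A convex function on $\R^n$ whose Monge--Amp\`ere measure is a positive constant multiple of Lebesgue measure is a quadratic polynomial. For weak solutions, see \cite{CL03} or \cite[Chapter~4]{Figalli}.

\item\label{F:Schauder} Let $0<\beta<1$, and let $U\in C^{0,\beta}(\T^n)$ be a symmetric, uniformly elliptic, divergence-free matrix field. For each $\rho\in C^{0,\beta}(\T^n)$ of mean zero, the equation $U:D^2\phi=\rho$ has a periodic solution with $\|\phi\|_{C^{2,\beta}}\le C\|\rho\|_{C^{0,\beta}}$. Here $C$ depends only on $n$, $\beta$, the ellipticity, and $\|U\|_{C^{0,\beta}}$. Since $U:D^2\phi=\operatorname{div}(UD\phi)$, this follows from the energy and Schauder estimates by the method of continuity on functions of mean zero \cite[Chapters~5 and~6]{GT}.

\item\label{F:Whitney} (Whitney.) For $\Omega$ convex, there is a linear extension operator $\mathcal E:C^{k,\alpha}(\overline\Omega)\to C^{k,\alpha}(\R^n)$ whose norm is bounded in terms of $n,k,\alpha$. Each value $\mathcal Eb(x)$ is a fixed finite linear combination of values of $b$ and its derivatives on $\overline\Omega$. See \cite[Chapter~VI, Theorem~4]{Stein}; the compatibility conditions required there follow from Taylor's formula along segments.
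\end{enumerate}

\subsection{Periodic extension of the data}

The next lemma moves the problem to a torus. Its proof is the usual gluing of convex functions by a regularized maximum; compare \cite{Ghomi}.

\begin{Lemma}\label{lem:extension}
Assume the hypotheses of Theorem~\ref{thm:main}, with $0\in\Omega$. There is $L_0\in[1,C]$ such that, for every $L\ge L_0$, the functions $u$ and $F$ have extensions to $\R^n$ and $\R^n\times\T^n$ with the following properties. The functions $u-q$ and $F(\cdot,y)$ are $L\Z^n$-periodic, $F$ is Borel, and
\begin{gather*}
D^2u\ge cI,\qquad F\ge c,\qquad \|D^2u\|_{C^{m,\alpha}(\R^n)}+\sup_y\|F(\cdot,y)\|_{C^{m,\alpha}(\R^n)}\le C,\\
\int_{\T^n}F(x,y)\,d\mu(y)=\det D^2u(x)\qquad\text{for all }x\in\R^n.
\end{gather*}
\end{Lemma}

\begin{proof}
Since $D^2u$ is bounded and $\det D^2u\ge\lambda$, we have $D^2u\ge cI$ on $\overline\Omega$. Put
\[
u_1=\mathcal Eu,\qquad b(\cdot,y)=\mathcal E\bigl(F(\cdot,y)/\overline F-1\bigr),\qquad d=\operatorname{dist}(\cdot,\Omega).
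\]
By \ref{F:Whitney}, $b$ is Borel and $\int_{\T^n}b(x,y)\,d\mu(y)=0$ for all $x$. Choose $\delta\in[c,1]$ so that $D^2u_1\ge cI$ and $1+b\ge c$ on $\{d\le2\delta\}$.

Let $\widetilde d$ be the convolution of $(d-\delta)_+$ with an even mollifier supported in $B_\delta$. It is smooth and convex, and $(d-\delta)_+\le\widetilde d\le d$. Define
\[
u_2=\tfrac14|x|^2+k_2\widetilde d-k_1,\qquad u_3=q-k_3 .
\]
Choose $k_1$ and $k_3$ so that $u_2,u_3\le u_1-1$ on $\overline\Omega$. Then choose $k_2>0$ so that $u_2\ge u_1+1$ on $\{d\ge2\delta\}$. Outside some ball $B_{R_0}\supset\{d\le2\delta\}$ we have $u_3\ge\max(u_1,u_2)+1$. All these constants are controlled by the data.

Let $H$ be the convolution of $\max(t_1,t_2,t_3)$ with an even mollifier supported in $B_{1/2}\subset\R^3$, and put $\widehat u=H(u_1,u_2,u_3)$. Then $\widehat u=u$ on $\overline\Omega$ and $\widehat u=u_3$ outside $B_{R_0}$. The function $H$ is convex, $\partial_iH\ge0$, and $\sum_i\partial_iH=1$. Moreover, $\partial_1H(u_1,u_2,u_3)=0$ on $\{d\ge2\delta\}$. Hence
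\[
D^2\widehat u\ge\sum_i\partial_iH(u_1,u_2,u_3)\,D^2u_i\ge cI .
\]
Finally, let $\chi$ be a smooth cutoff that equals $1$ on $\overline\Omega$ and is supported in $\{d\le2\delta\}$. For $L\ge L_0:=2R_0+2$, set
\begin{align*}
u(x)&=u_3(x)+\sum_{k\in\Z^n}(\widehat u-u_3)(x+Lk),\\
F(x,y)&=\det D^2u(x)\Bigl(1+\sum_{k\in\Z^n}(\chi b)(x+Lk,y)\Bigr).
\end{align*}
In each sum the terms have separated supports, so these extensions have the stated properties.
\end{proof}

\subsection{Averaging of periodic measures}

We average with the hat function of multilinear interpolation,
\[
K(x)=\prod_{i=1}^n(1-|x_i|)_+,\qquad K_\eps(x)=\eps^{-n}K(x/\eps).
\]
It is even, has integral one, and reproduces affine functions:
\begin{equation}\label{eq:hat}
\sum_{k\in\Z^n}K(t+k)=1,\qquad\sum_{k\in\Z^n}(t+k)K(t+k)=0\qquad\text{for all }t\in\R^n .
\end{equation}
By the first identity, $K_\eps*P$ is constant for every bounded $\eps\Z^n$-periodic function $P$. For a measure $\nu$, we write $\nu_h(E)=\nu(E+h)$.

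\begin{Lemma}\label{lem:averaging}
Let $F$ be a Borel function on $\R^n\times\T^n$ with $\sup_y\|F(\cdot,y)\|_{C^{m,\alpha}(\R^n)}\le C$, and let $\nu=F(x,x/\eps)\mu_\eps$. Then
\[
\|K_\eps*(\nu-\overline F)\|_\infty\le C\eps^s,\qquad|\nu_h-\nu|(B_r)\le C|h|^{\alpha/2}r^n
\]
for all $h\in\eps\Z^n$ and all balls $B_r$ of radius $r\ge\eps$.
\end{Lemma}

\begin{proof}
With $t=y-x/\eps$, periodicity gives
\[
K_\eps*\nu(x)=\int_{[0,1)^n}\sum_{k\in\Z^n}K(t+k)\,F\bigl(x+\eps(t+k),y\bigr)\,d\mu(y).
\]
Expand $F(\cdot,y)$ to order $m$ at $x$. By \eqref{eq:hat}, the sum equals $F(x,y)+O(\eps^s)$, so $K_\eps*\nu=\overline F+O(\eps^s)$. Since $K$ is even, also $K_\eps*\overline F=\overline F+O(\eps^s)$. The second estimate follows from
\[
\nu_h-\nu=\bigl(F(x+h,x/\eps)-F(x,x/\eps)\bigr)\mu_\eps
\]
and $\mu_\eps(B_r)\le Cr^n$.
\end{proof}

\section{Estimates for general periodic measures}

The two conclusions of Lemma~\ref{lem:averaging} are all that we need to know about the oscillating measure.

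\begin{Proposition}\label{prop:torus}
Let $s\in(0,2]$, $\beta\in(0,1)$, $N\ge1$, and $\eps\in(0,1]$. Let $u\in C^2(\R^n)$ and $v$ be convex functions such that $u-q$ and $v-q$ are $\Z^n$-periodic. Write $f=\det D^2u$ and $\nu=\det D^2v$, and assume that
\begin{gather}
N^{-1}I\le D^2u\le NI,\qquad[D^2u]_{C^{0,\beta}(\R^n)}\le N,\label{A1}\\
\|K_\eps*(\nu-f)\|_\infty\le N\eps^s,\label{A2}\\
|\nu_h-\nu|(B_r)\le N|h|^\beta r^n\quad\text{for all }h\in\eps\Z^n\text{ and all balls }B_r\text{ with }r\ge\eps.\label{A3}
\end{gather}
Then $\osc(v-u)\le C\eps^s$, where $C$ depends only on $n,s,\beta,N$.
\end{Proposition}

We first deduce the main theorem. The proposition is proved in Sections~\ref{sec:transport}--\ref{sec:blowup}.

\subsection{Proof of the convergence rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translating the variables, and with them $\mu$, we may assume that $0\in\Omega$. Apply Lemma~\ref{lem:extension} with $L\in\eps\mathbb N\cap[L_0,L_0+1]$. Then replace $u$, $u^\eps$, $F$, $\Omega$, $\eps$ by
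\[
L^{-2}u(Lx),\qquad L^{-2}u^\eps(Lx),\qquad F(Lx,y),\qquad\Omega/L,\qquad\eps/L .
\]
This preserves \eqref{eq:problem} and changes all bounds by controlled factors. Now $1/\eps$ is an integer, and both $u-q$ and $\nu^\eps:=F(x,x/\eps)\mu_\eps$ are $\Z^n$-periodic.

Let $\kappa=\nu^\eps(\T^n)\in[c,C]$. Since $Du$ induces a diffeomorphism of $\T^n$, the density $\overline F=\det D^2u$ has mass one on $\T^n$. Integrating the first estimate of Lemma~\ref{lem:averaging} over $\T^n$ gives $|\kappa-1|\le C\eps^s$. By \ref{F:existence}, there is a convex $v$ with $v-q$ periodic and $\det D^2v=\nu^\eps/\kappa$. Lemmas~\ref{lem:extension} and~\ref{lem:averaging} give \eqref{A1}--\eqref{A3} with $\beta=\alpha/2$. Hence, after adding a constant to $v$, Proposition~\ref{prop:torus} yields $|v-u|\le C\eps^s$, and so
\[
|\kappa^{1/n}v-u|\le C\eps^s\quad\text{on }\overline\Omega .
\]
The functions $\kappa^{1/n}v$ and $u^\eps$ have the same Monge--Amp\`ere measure in $\Omega$, and $u^\eps=u$ on $\partial\Omega$. By \ref{F:comparison}, $|\kappa^{1/n}v-u^\eps|\le C\eps^s$ in $\Omega$. The theorem follows.
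\end{proof}

\subsection{The transport map and its linearization}\label{sec:transport}

From now on we work under the hypotheses of Proposition~\ref{prop:torus}. Set
\[
w=v-u,\qquad M=\osc w,\qquad G=\Lip w,\qquad\ell=2NG+\eps^{s/2}.
\]
Then $\eps\le\ell$ and $\eps^s\le\ell^2$. Periodicity gives $M\le\sqrt n\,G$, and \eqref{eq:trivial-lip} gives $G\le2\sqrt n$.

Let $\mathcal D(y,x)=u(y)-u(x)-Du(x)\cdot(y-x)$. By \eqref{A1},
\begin{equation}\label{eq:bregman}
\mathcal D(y,x)\ge\frac{|y-x|^2}{2N},\qquad|\mathcal D(y+h,x+h)-\mathcal D(y,x)|\le C|h|^\beta|y-x|^2 .
\end{equation}
With $p=Du(x)$ we have $w(y)+\mathcal D(y,x)=v(y)-p\cdot y+u^*(p)$. Therefore
\begin{equation}\label{eq:V}
V(x):=\min_{y\in\R^n}\bigl\{w(y)+\mathcal D(y,x)\bigr\}=u^*(Du(x))-v^*(Du(x)).
\end{equation}
The map $Du$ is a bi-Lipschitz diffeomorphism of $\R^n$. Thus $V$ is locally Lipschitz, and for almost every $x$ the minimum is attained exactly at
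\[
T(x)=Dv^*(Du(x))=:x+\xi(x).
\]
Both $V$ and $\xi$ are $\Z^n$-periodic, and differentiation of \eqref{eq:V} gives $DV=-D^2u\,\xi$ almost everywhere. Testing the minimum with $y=x$, we find
\begin{equation}\label{eq:basic}
\frac{|\xi|^2}{2N}\le\mathcal D(T(x),x)\le w(x)-w(T(x))\le G|\xi| .
\end{equation}
Consequently,
\begin{equation}\label{eq:sizes}
|\xi|\le\ell,\qquad\Lip V\le N\ell,\qquad0\le w-V\le\ell^2,\qquad V\ge\min w .
\end{equation}
Adding a constant to $v$, we arrange that $\int_{\T^n}V=0$. Then
\begin{equation}\label{eq:MV}
\|V\|_\infty\le M\le2\|V\|_\infty+\ell^2 .
\end{equation}

For a Borel set $E$, the sets $\partial v(E)$ and $\{p:Dv^*(p)\in E\}$ differ by a null set. Since $dp=f\,dx$, it follows that
\begin{equation}\label{eq:push}
\int\zeta(T(x))f(x)\,dx=\int\zeta\,d\nu
\end{equation}
for $\zeta\in C_c(\R^n)$. By a partition of unity, the same holds for $\zeta\in C(\T^n)$, with integrals over $\T^n$.

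\begin{Remark}\label{rem:unique}
If $\nu=f$, then $w$ is constant. Indeed, integrating \eqref{eq:basic} against $f$ over $\T^n$ and using \eqref{eq:push} gives $\xi=0$ almost everywhere. Hence $V$ is constant and $w=V$. This argument uses only \eqref{A1}.
\end{Remark}

Put $U=\operatorname{cof}D^2u$ and $\sigma=f\,\xi\otimes\xi$, so that $f\xi=-UDV$ and $|\sigma|\le C\ell^2$. The field $U$ is divergence-free in the sense of distributions, as one sees by mollifying $u$. We apply \eqref{eq:push} to a function $\phi$, expand $\phi(x+\xi)$ by Taylor's formula, and integrate the linear term by parts. The result is the exact identity
\begin{equation}\label{eq:linear}
\int V\,U:D^2\phi\,dx=\int\phi\,d(\nu-f)-\int\!\!\int_0^1(1-t)\,\sigma(x):D^2\phi(x+t\xi(x))\,dt\,dx .
\end{equation}
It holds for $\phi\in C_c^2(\R^n)$, and for $\phi\in C^2(\T^n)$ with integrals over $\T^n$.

\subsection{Stability under lattice translations}

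The following lemma is where we use the approximate periodicity \eqref{A3}.

\begin{Lemma}\label{lem:translation}
Suppose that $M\ge\ell^2$. For every $h\in\eps\Z^n$ and every ball $B_r$ of radius $r\ge\ell$,
\[
\int_{B_r}|\xi(x+h)-\xi(x)|\,dx\le C\gamma r^n,\qquad\text{where }\gamma=\sqrt M\,\Bigl(|h|^\beta+\frac\ell r\Bigr)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Since $|\xi|\le\ell\le r$, we may assume that $\gamma\le r$. Define
\[
\widetilde T(x)=x+\xi(x+h),\qquad g(x)=w(\widetilde T(x))+\mathcal D(\widetilde T(x),x)-V(x)\ge0 .
\]
Thus $g$ measures the failure of $\widetilde T(x)$ to be a minimizer in \eqref{eq:V}.

\smallskip
\noindent\textbf{Step 1.} We show that $\int_{B_r}gf\,dx\le C\gamma^2r^n$. Let $z=w(\cdot+h)-w$, so that $|z|\le M$. The minimum defining $V(x+h)$ is attained at $\widetilde T(x)+h$. Comparing this point with $T(x)+h$ and using \eqref{eq:bregman}, we get
\[
g\le z(T)-z(\widetilde T)+C|h|^\beta\ell^2 .
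\]
Choose $\chi$ with $\mathbf 1_{B_r}\le\chi\le\mathbf 1_{B_{2r}}$ and $\Lip\chi\le1/r$, and set $\zeta=\chi z$. Both $T$ and $\widetilde T$ move points by at most $\ell\le r$. Hence
\[
\chi g\le\zeta(T)-\zeta(\widetilde T)+CM\Bigl(|h|^\beta+\frac\ell r\Bigr)\mathbf 1_{B_{3r}} .
\]
By \eqref{eq:push}, $\widetilde T$ transports $f(\cdot+h)$ to $\nu_h$. Therefore \eqref{A1} and \eqref{A3} give
\begin{align*}
\int\bigl(\zeta(T)-\zeta(\widetilde T)\bigr)f\,dx&=\int\zeta\,d(\nu-\nu_h)+\int\zeta(\widetilde T(x))\bigl(f(x+h)-f(x)\bigr)\,dx\\
&\le CM|h|^\beta r^n .
\end{align*}
Integrating the bound for $\chi g$ against $f$ proves the claim.

\smallskip
\noindent\textbf{Step 2.} We convert this into a bound for $\widetilde T-T$. Write $\psi=v^*$ and $p=Du(x)$. By \eqref{eq:V}, $g=v(\widetilde T)+\psi(p)-p\cdot\widetilde T$. For any $k\in\R^n$, the definition of $\psi$ and the relation $T=D\psi(p)$ give
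\[
\psi(p+k)\ge\psi(p)+k\cdot\widetilde T-g,\qquad\psi(p-k)\ge\psi(p)-k\cdot T .
\]
Add these inequalities and take $k=\pm\gamma e_i$. By convexity, for almost every $x$,
\begin{equation}\label{eq:gap}
\begin{aligned}
\gamma\,|\widetilde T_i-T_i|&\le g+\psi(p+\gamma e_i)+\psi(p-\gamma e_i)-2\psi(p)\\
&\le g+\gamma\bigl(\partial_i\psi(p+\gamma e_i)-\partial_i\psi(p-\gamma e_i)\bigr).
\end{aligned}
\end{equation}
The set $Du(B_r)$ lies in a cube $Q$ of side $2Nr$. Since $|D\psi-Du^*|\le\ell\le r$ almost everywhere and $Du^*$ is $N$-Lipschitz, $\partial_i\psi$ has essential oscillation at most $Cr$ on the $\gamma$-neighborhood of $Q$. The last bracket in \eqref{eq:gap} is nonnegative. On almost every segment of $Q$ parallel to $e_i$, its integral is the difference of two integrals of $\partial_i\psi$ over intervals of length $2\gamma$, and so is at most $C\gamma r$. Its integral over $Q$ is thus at most $C\gamma r^n$.

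We now integrate \eqref{eq:gap} over $B_r$ against $f\,dx=dp$ and use Step~1. This gives $\gamma\int_{B_r}|\widetilde T_i-T_i|f\,dx\le C\gamma^2r^n$ for each $i$, which proves the lemma.
\end{proof}

\subsection{An oscillation estimate}

\begin{Lemma}\label{lem:osc}
We have $M\le C\ell^2$.
\end{Lemma}

\begin{proof}
Let $R\in(0,1]$ be a radius that will be fixed in terms of $n,\beta,N$. Constants that depend on $R$ are denoted by $C_R$. If $\ell\ge R$, then $M\le C\ell\le C_R\ell^2$. We may therefore assume that $\ell<R$ and $M\ge\ell^2$.

Fix $x_0\in\R^n$ and put $U_0=U(x_0)$. We follow the usual proof of the mean value property for the operator $U_0:D^2$. Fix a smooth nonincreasing function $\theta$ with $\theta(0)=1$ and $\theta=0$ on $[1,\infty)$, and set
\[
\phi(x)=c_0\,\theta(x\cdot U_0^{-1}x),\qquad\Phi(x)=-2c_0\,\theta'(x\cdot U_0^{-1}x)\ge0,
\]
with $c_0>0$ chosen so that $\int\Phi=1$. Since $U_0D\phi=-x\Phi$, the functions
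\[
\phi_r(x)=r^{2-n}\phi\Bigl(\frac{x-x_0}r\Bigr),\qquad\Phi_r(x)=r^{-n}\Phi\Bigl(\frac{x-x_0}r\Bigr)
\]
satisfy $r\,\partial_r\Phi_r=U_0:D^2\phi_r$. For $\ell\le r\le R$, define
\[
A(r)=\int V\,(K_\eps*\Phi_r)\,dx,\qquad\eta_r=K_\eps*\phi_r .
\]
The function $\eta_r$ is supported in $B_{Cr}(x_0)$, and $|D^j\eta_r|\le Cr^{2-n-j}$ for $j\le3$. Moreover,
\begin{equation}\label{eq:A}
rA'(r)=\int V\,U_0:D^2\eta_r\,dx,\qquad|A(\ell)-V(x_0)|\le C\ell^2,
\end{equation}
where the last bound follows from $\Lip V\le N\ell$.

\smallskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:cancel}
\Bigl|\int\sigma:D^2\eta_r\,dx\Bigr|\le C\ell\sqrt M\,\Bigl(r^\beta+\frac\ell r\Bigr)^{1/2}.
\end{equation}
Let $Q$ be a half-open cube containing the support of $\eta_r$, with side $J\eps\le Cr$ for an integer $J$. Let $P(x)$ be the mean of $\sigma$ over the $J^n$ points of $Q\cap(x+\eps\Z^n)$. Then $P$ is $\eps\Z^n$-periodic, so $K_\eps*P$ is constant, and
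\[
\int P:D^2\eta_r\,dx=\int(K_\eps*P):D^2\phi_r\,dx=0 .
\]
For $x\in Q$, the points used to define $P(x)$ have the form $x+h$, where $h$ belongs to $\mathcal H=\eps\Z^n\cap(-J\eps,J\eps)^n$. This set has at most $(2J)^n$ elements. Hence
\[
\Bigl|\int\sigma:D^2\eta_r\,dx\Bigr|\le Cr^{-n}\int_Q|\sigma-P|\,dx\le Cr^{-n}\max_{h\in\mathcal H}\int_Q|\sigma(x+h)-\sigma(x)|\,dx .
\]
The last integrand is at most $C\ell\,|\xi(x+h)-\xi(x)|+C\ell^2|h|^\beta$. Since $|h|\le Cr$, $r\le1$, and $\ell\le\sqrt M$, Lemma~\ref{lem:translation} gives \eqref{eq:cancel}.

\smallskip
\noindent\textbf{Step 2.} We estimate $A'(r)$ by testing \eqref{eq:linear} with $\eta_r$. Replacing $U$ by $U_0$ on the left costs at most $CMr^\beta$, by \eqref{A1} and \eqref{eq:MV}. By \eqref{A2},
\[
\Bigl|\int\eta_r\,d(\nu-f)\Bigr|=\Bigl|\int\phi_r\,K_\eps*(\nu-f)\,dx\Bigr|\le C\eps^sr^2\le CMr^\beta .
\]
Replacing $D^2\eta_r(x+t\xi)$ by $D^2\eta_r(x)$ in the last term of \eqref{eq:linear} costs at most $C\ell^3/r\le C\ell\sqrt M(\ell/r)^{1/2}$. What remains of that term is bounded by \eqref{eq:cancel}. Altogether,
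\[
r|A'(r)|\le CMr^\beta+C\ell\sqrt M\,\bigl(r^{\beta/2}+(\ell/r)^{1/2}\bigr).
\]
Integrating against $dr/r$ over $(\ell,R)$ and using \eqref{eq:A}, we obtain
\begin{equation}\label{eq:meanvalue}
|V(x_0)-A(R)|\le CMR^\beta+C\ell\sqrt M .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} It remains to bound $A(R)$. Let $\rho$ be the $\Z^n$-periodization of $K_\eps*\Phi_R$. It has mean one, and $\|\rho\|_{C^{0,\beta}}\le C_R$. By \ref{F:Schauder}, there is a periodic $\omega$ with $U:D^2\omega=\rho-1$ and $\|\omega\|_{C^{2,\beta}}\le C_R$. Since $V$ has mean zero, \eqref{eq:linear} gives
\[
|A(R)|=\Bigl|\int_{\T^n}V\,U:D^2\omega\,dx\Bigr|\le\Bigl|\int_{\T^n}\omega\,d(\nu-f)\Bigr|+C_R\ell^2 .
\]
Here $|\omega-K_\eps*\omega|\le C_R\eps^2$ because $K$ is even, and $\nu$ and $f$ have mass one on $\T^n$. Together with \eqref{A2}, this bounds the last integral by $C_R(\eps^2+\eps^s)$. Thus $|A(R)|\le C_R\ell^2$.

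Since $x_0$ was arbitrary, \eqref{eq:MV} and \eqref{eq:meanvalue} now yield
\[
M\le C_1MR^\beta+C\ell\sqrt M+C_R\ell^2,
\]
with $C_1$ independent of $R$. We fix $R$ so that $C_1R^\beta\le\frac12$ and conclude by Young's inequality.
\end{proof}

\subsection{Proof of the periodic estimate}\label{sec:blowup}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
By Lemma~\ref{lem:osc}, it suffices to prove that $G\le C\eps^{s/2}$. Suppose that this fails. Then there are $u_j,v_j,\eps_j$ satisfying the hypotheses with the same $s,\beta,N$, such that $G_j/\eps_j^{s/2}\to\infty$. Since $G_j\le2\sqrt n$ and $s\le2$, we have
\[
\eps_j\to0,\qquad\eps_j/G_j\to0,
\]
and Lemma~\ref{lem:osc} gives $M_j\le CG_j^2$. Choose a point $x_j$ at which $w_j$ is differentiable and $|Dw_j(x_j)|\ge G_j/2$. Define
\[
\bar u_j(x)=\frac{\mathcal D_j(x_j+G_jx,x_j)}{G_j^2},\qquad\bar w_j(x)=\frac{w_j(x_j+G_jx)-w_j(x_j)}{G_j^2}.
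\]
The function $\bar u_j+\bar w_j$ is convex, being a rescaling of $v_j$ minus an affine function. Also,
\[
|\bar w_j|\le C,\qquad\Lip\bar w_j=1,\qquad|D(\bar u_j+\bar w_j)(0)|\ge\tfrac12,\qquad[D^2\bar u_j]_{C^{0,\beta}}\le NG_j^\beta .
\]
Along a subsequence, $G_j\to G_\infty$, $\bar u_j\to\bar u$ in $C^2_{\rm loc}$, and $\bar w_j\to\bar w$ locally uniformly. The limit $\bar w$ is bounded, $\bar w(0)=0$, and $D\bar u(0)=0$. After rescaling, \eqref{A2} reads
\[
\bigl\|K_{\eps_j/G_j}*\bigl(\det D^2(\bar u_j+\bar w_j)-\det D^2\bar u_j\bigr)\bigr\|_\infty\le N\eps_j^s .
\]
Since $\eps_j/G_j\to0$, the weak continuity in \ref{F:comparison} gives
\[
\det D^2(\bar u+\bar w)=\det D^2\bar u\quad\text{in }\R^n .
\]

If $G_\infty=0$, then $\bar u$ is a uniformly convex quadratic polynomial. By \ref{F:JCP}, $\bar u+\bar w$ is a quadratic polynomial too, and so the bounded function $\bar w$ is constant. If $G_\infty>0$, then $\bar w$ is $G_\infty^{-1}\Z^n$-periodic, and so is $\bar u-q$ up to an affine function. After we subtract this affine function and scale back to period one, Remark~\ref{rem:unique} shows again that $\bar w$ is constant.

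In both cases $\bar w\equiv0$. Every limit point of the bounded sequence $D(\bar u_j+\bar w_j)(0)$ is then a subgradient of $\bar u$ at $0$, and hence equals $D\bar u(0)=0$. This contradicts $|D(\bar u_j+\bar w_j)(0)|\ge\frac12$.
\end{proof}

\end{document}
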